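# Geometric Heat and Work for Metrics That Are Rough in Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the recently proposed geometric heat and work on a time-evolving curved space equal the energy exchanged by a particle of small mass. We allow any metric that is right-continuous with left limits in time, anisotropic friction, and nonconservative forces. The overdamped formula is always a lower bound on the mean work in the small-mass limit, and it is exact if and only if the metric has zero quadratic variation. Otherwise there is an additional dissipation, for which we prove matching upper and lower bounds. For diffusing or jumping control parameters we obtain its full distribution. Given the trajectory, this distribution is independent of the friction and obeys a fluctuation theorem. It is nontrivial even for volume-preserving deformations.

*Introduction—* Stochastic thermodynamics assigns heat and work to the trajectories of small systems [1]. Nagase, Sugimoto, Takatsu, and Sagawa recently extended it to overdamped motion on a manifold with a time-dependent metric $g_t$ [2]. They found that the term

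$$
\dot G_t=-\frac{k_BT}{2}\big\langle \operatorname{tr}(g_t^{-1}\partial_tg_t)\big\rangle \tag{1}
$$

must be added to the work rate and subtracted from the heat rate. They derived it from thermodynamic consistency and recovered it from a small-mass expansion of averages. Lee and Kim found the corresponding term for surfaces in $\mathbb R^3$ [3].

These derivations use a metric that is differentiable in time. In standard models of diffusion on membranes, however, the shape modes are themselves diffusion processes [4], and quenches are discontinuous. Rigorous small-mass limits are known for static manifolds and for smoothly driven Hamiltonians [5]. Thermodynamic anomalies are known for temperatures that vary in space or time [6], whereas smooth isothermal driving by a potential has no work anomaly [7]. The cost of noisy control has been studied in model systems and near equilibrium [8]. These results do not give the range of validity of Eq. (1), or say what replaces it.

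In this Letter, we answer both questions. We prove a necessary and sufficient condition for the formulas of Ref. [2], and we find the limiting law of the work for diffusing and jumping geometries. For smooth metrics, we also strengthen those formulas to single trajectories, with nonconservative forces and an error bound.

*Setup—* Let $M$ be a closed $d$-dimensional manifold, and set $k_BT=1$. A *protocol* on $[0,\tau]$ consists of a metric $g_t$, a symmetric friction tensor $\gamma_t$, a potential $\phi_t$, and a nonconservative force $f_t$. All are smooth in $x$, and $g_t,\gamma_t$ are uniformly positive definite. In time we require only right continuity with left limits in every $C^k(M)$ norm, and continuity at $\tau$. The protocol is independent of the mass $m$ and is held constant outside $[0,\tau]$. A random protocol independent of the particle and bath is treated by conditioning on it.

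We write tensors as matrices. Put $\epsilon=\sqrt m$, $\Pi=g^{-1}$, and $F=f-\nabla\phi$. With $u$ the momentum divided by $\epsilon$, the kinetic energy is $K=\frac12u^T\Pi u$. The Langevin equation on $M$ is

$$
dx=\frac{\Pi u}{\epsilon}dt,\qquad
du=\frac{F-\partial_xK}{\epsilon}dt-\frac{\gamma\Pi u}{m}dt+\frac{\sqrt2}{\epsilon}dB, \tag{2}
$$

where $dB\,dB^T=\gamma\,dt$. We denote its position by $x^m$. Initially the position has a smooth positive density, and $u$ follows the Maxwell distribution $\mathcal M_0$. Here $\mathcal M_t$ is the centered Gaussian with covariance $g_t(x)$.

The absorbed heat is the work done by the bath [1], and the first law then fixes the work. In Itô form,

$$
\delta Q_m=\frac{\operatorname{tr}(\gamma\Pi)-u^T\Pi\gamma\Pi u}{m}dt+\frac{\sqrt2}{\epsilon}u^T\Pi\,dB,
\qquad W_m=\Delta(K+\phi)-Q_m, \tag{3}
$$

where $\Delta$ is the change over $[0,\tau]$. No time derivative of the protocol occurs in Eqs. (2) and (3).

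A rough metric gives no a priori control of extremely fast particles, so we stop the process if $|u|$ reaches $m^{-1/8}$. This event has probability smaller than any power of $m$. For metrics that are Lipschitz in time, the stopping is unnecessary [Sec. C of the Supplemental Material (SM)].

The overdamped process $x$ has generator

$$
L_t\psi=\operatorname{div}_{g_t}(\gamma_t^{-1}\nabla\psi)+F_t\cdot\gamma_t^{-1}\nabla\psi .
$$

Let $\ell_t=\ln(\mathrm{dvol}_{g_t}/\mathrm{dvol}_{g_0})$ and $U=\phi-\ell$, and define

$$
W^{\rm od}[x]=\Delta U+\int_0^\tau(f-\nabla U)\circ dx,\qquad Q^{\rm od}=\Delta\phi-W^{\rm od}. \tag{4}
$$

The Stratonovich correction involves only spatial derivatives, so Eq. (4) makes sense for every protocol. For a smooth protocol with $f=0$, it reduces to $W^{\rm od}=\int\partial_tU\,dt$, whose mean rate is $\langle\partial_t\phi\rangle+\dot G_t$. Thus Eq. (4) is the integrated form of the heat and work of Ref. [2].

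*Main claim—* We measure the roughness of the metric on the momentum relaxation time by

$$
\omega(h)^2=\int_0^\tau\!\!\int_M|g_{t+h}-g_t|^2\,\mathrm{dvol}_{g_0}\,dt,\qquad
v(m)=\frac1m\sup_{0<h\le m}\omega(h)^2 .
$$

**Theorem 1.** *For every protocol, $x^m$ converges in law to $x$ as $m\to0$, and there are constants $0<c\le C$ such that*

$$
c\,v(m)-o(1)\le\langle W_m\rangle-\langle W^{\rm od}[x]\rangle\le C\,v(m)+o(1). \tag{5}
$$

*The same bounds hold for $\langle Q^{\rm od}\rangle-\langle Q_m\rangle$. Hence the mean heat and work converge to their overdamped values if and only if*

$$
\lim_{h\to0}\omega(h)^2/h=0. \tag{6}
$$

*If $g_t$ is Hölder continuous in time with exponent $H\in(\frac12,1]$ in every $C^k$ norm, then $W_m-W^{\rm od}[x^m]=O(m^{H-1/2})$ in every $L^p$, $p<\infty$.*

To describe the excess work, let $g_t(x)=g(x,\lambda_t)$ depend smoothly on control parameters $\lambda_t\in\mathbb R^n$, which have the time regularity required of a protocol. We say that $\lambda$ *has a quadratic variation* [9] if the measures

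$$
h^{-1}(\lambda^i_{t+h}-\lambda^i_t)(\lambda^j_{t+h}-\lambda^j_t)\,dt
$$

converge weakly on $[0,\tau]$ to finite measures $d[\lambda^i,\lambda^j]$ whose atoms are the products of the jumps of $\lambda^i$ and $\lambda^j$. This holds for almost every path of an Itô process with locally bounded coefficients, plus any path of bounded variation (Sec. A of SM).

With the superscript $c$ denoting the nonatomic part, and repeated indices summed, set

$$
I_{ij}=\tfrac12\operatorname{tr}\!\big(g^{-1}\partial_{\lambda^i}g\;g^{-1}\partial_{\lambda^j}g\big),\qquad
A[x]=\tfrac12\int_0^\tau I_{ij}(x_t,\lambda_t)\,d[\lambda^i,\lambda^j]^c_t . \tag{7}
$$

**Theorem 2.** *If $\lambda$ has a quadratic variation, then $(x^m,W_m)$ converges in law to $(x,\,W^{\rm od}[x]+\Xi)$, and all moments of $W_m$ converge. Conditionally on $x$,*

$$
\Xi=A[x]+\sqrt{2A[x]}\,\mathcal N+\sum_{\text{jumps }t}\ln\frac{\mathcal M_{t-}(u_t)}{\mathcal M_t(u_t)}. \tag{8}
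$$

*Here $\mathcal N$ is standard normal, $u_t$ has law $\mathcal M_{t-}$ at $x_t$, and these variables are independent. Equivalently, for $0<s<1$,*

$$
-\ln\langle e^{-s\Xi}\,|\,x\rangle=\Lambda_s[x]:=s(1-s)A[x]+\sum_t\mathcal D_s(\Pi_{t-},\Pi_t)(x_t), \tag{9}
$$

$$
\mathcal D_s(\Pi,P)=\frac12\ln\frac{\det[(1-s)\Pi+sP]}{(\det\Pi)^{1-s}(\det P)^s}.
$$

We now derive the identity on which both theorems rest. The generator of Eq. (2) is $m^{-1}\mathcal O+\epsilon^{-1}\mathcal T$, with

$$
\mathcal O=-(\gamma\Pi u)\cdot\partial_u+\operatorname{tr}(\gamma\,\partial_u^2),\qquad
\mathcal T=(\Pi u)\cdot\partial_x+(F-\partial_xK)\cdot\partial_u .
$$

Since $\Pi$ cannot be differentiated in time, we replace it by a tensor that can. Fix $s\in[0,1)$. At each $x$, solve backward in time

$$
m\,\partial_tP=E\gamma\Pi+\Pi\gamma E+2sE\gamma E,\qquad E=P-\Pi,\qquad P_\tau=\Pi_\tau. \tag{10}
$$

Riccati equations of this kind are familiar from work statistics in harmonic traps [10]. The solution is uniformly positive definite, and $E_t\to0$ boundedly in every $C^k$ norm (Sec. B of SM). Define

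$$
N=\frac{\sqrt2}{\epsilon}\int u^TE\,dB,\qquad
a=\frac1m\operatorname{tr}(P^{-1}E\gamma E)\ge0,\qquad
A_m[y]=\int_0^\tau a_t(y_t)\,dt .
$$

Let $[N]$ be the quadratic variation of the martingale $N$. Itô's formula for $K_P=\frac12u^TPu$ gives

$$
dK_P-\delta Q_m=dN+\frac s2d[N]+\frac{\operatorname{tr}(\gamma E)}{m}dt+\frac{\mathcal TK_P}{\epsilon}dt .
$$

Multiplying Eq. (10) by $P^{-1}$ and taking the trace gives

$$
m^{-1}\operatorname{tr}(\gamma E)=-\partial_t\ell^P+(1-s)a,\qquad \ell^P=-\tfrac12\ln\det(Pg_0). \tag{11}
$$

Along the trajectory, $\partial_t\ell^P dt=d\ell^P-\epsilon^{-1}\mathcal T\ell^Pdt$ and $\epsilon^{-1}\mathcal T(K+\ell)dt=(f-\nabla U)\cdot dx$. With $\mathcal R=K_P+\ell^P-K-\ell$, integration therefore yields the exact identity

$$
W_m=W^{\rm od}[x^m]+N+\frac s2[N]+(1-s)A_m[x^m]+r_m, \tag{12}
$$

$$
r_m=\mathcal R|_{t=0}+\frac1\epsilon\int_0^\tau\mathcal T\mathcal R\,dt .
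$$

The polynomial $\mathcal T\mathcal R$ is odd in $u$ and has coefficients of the order of $E$ and its derivatives. This makes $r_m$ vanish despite the factor $1/\epsilon$ (Sec. C of SM).

At $s=0$, Eq. (12) identifies the mean excess work with the nonnegative quantity $\langle A_m\rangle$, which leads to Theorem 1. At $s>0$, it isolates the exponential martingale $e^{-sN-s^2[N]/2}$, which leads to Theorem 2. Sections D and E of SM complete the proofs.

*Physical interpretation—* The correction (1) is the reversible work of changing the Maxwell distribution, whose free energy is $-\ell$. The variable $\Xi$ is the irreversible remainder.

The tensor $I_{ij}$ is the Fisher information of the Maxwell family. A small step followed by full equilibration is known to dissipate $\frac12I_{ij}\delta\lambda^i\delta\lambda^j$, and the work statistics of a finite quench are given by Rényi divergences such as $\mathcal D_s/(1-s)$ [11]. A diffusing metric, however, does not wait for equilibration, and the particle moves while its momentum relaxes. Theorem 2 shows that the step formulas nevertheless become exact. Stronger friction reduces the squared lag of the momentum distribution and raises its relaxation rate by the same factor, so $\gamma$ cancels, even when it is anisotropic.

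*Purely overdamped definitions—* Letting $s\to1$ in Eq. (9) gives

$$
\langle e^{-\Xi}\,|\,x\rangle=1,\qquad \langle\Xi\,|\,x\rangle\ge0 .
$$

This is a conditional fluctuation theorem of the type known for hidden entropy production [12]. Any second-law inequality or integral fluctuation theorem satisfied by $W^{\rm od}$ is thus also satisfied by $W^{\rm od}+\Xi$, and these requirements cannot distinguish the two. Moreover, at fixed $\gamma$ and $F$, the generator $L_t$ depends on $g_t$ only through its volume form. When Eq. (6) fails, no definition based on the overdamped process alone can give the work in general, as the next example shows.

*Example 1—* On a two-torus, take $g_t=e^{2\lambda_t}dx_1^2+e^{-2\lambda_t}dx_2^2$, a constant friction tensor, and $\phi=f=0$. The overdamped process does not depend on $\lambda$, and $W^{\rm od}=0$. Theorem 2 gives

$$
\lim_{m\to0}\langle W_m\rangle=2[\lambda]^c_\tau+\sum_t\big[\cosh 2(\lambda_t-\lambda_{t-})-1\big].
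$$

If $\lambda$ is a Brownian motion with variance $\sigma^2t$, the limiting work is Gaussian with mean $2\sigma^2\tau$ and variance $4\sigma^2\tau$.

Now take $\tau=2\pi$ and $\lambda_t=\sum_{k\ge0}2^{-kH}\cos(2^kt)$ with $0<H<1$. Parseval's identity gives $v(m)\asymp m^{2H-1}$. By Theorem 1, the mean work vanishes for $H>1/2$, stays between positive constants for $H=1/2$, and diverges as $m^{2H-1}$ for $H<1/2$. The exponent $1/2$ is therefore sharp.

*Example 2—* A thermally fluctuating geometry also feels the force exerted by the particle. Let $f=0$, let $g,\gamma,\phi$ depend smoothly on $\lambda$ in a flat torus, and let

$$
d\lambda=\big[b(\lambda)-\Gamma\nabla_\lambda(K+\phi)\big]dt+\sqrt{2\Gamma\vartheta}\,dw .
$$

Here $b$ is smooth, $\Gamma$ is a constant mobility, $w$ is an independent Wiener process, and $\vartheta$ is the temperature of the geometry in units of $T$. Section F of SM proves

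$$
\langle W_m-W^{\rm od}[x^m]\rangle=\Gamma(\vartheta-1)\int_0^\tau\langle\operatorname{tr}I\rangle\,dt+O(\sqrt m). \tag{13}
$$

The excess is now heat conducted from the geometry to the bath through the momentum, as in other slow–fast systems with two temperatures [13]. It vanishes at equal temperatures. For $\Gamma\to0$ at fixed $\Gamma\vartheta$, it reproduces the mean of Eq. (7).

*Discussion—* The geometric heat and work of Ref. [2] are exact precisely under condition (6). Imposed noise and quenches in the metric violate this condition and add the dissipation (8), which responds to shear as well as to dilation.

Our results assume uniform temperature and linear friction, and they concern the intrinsic dynamics (2). For a dilating sphere in an isotropic bath at rest, this dynamics and its heat agree with the intrinsic part of the embedded model of Ref. [2]. A general moving embedding adds inertial forces that involve its velocity. These need a separate regularization for rough motion and are not treated here.

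**References**

1. K. Sekimoto, Prog. Theor. Phys. Suppl. **130**, 17 (1998); U. Seifert, Rep. Prog. Phys. **75**, 126001 (2012).
2. R. Nagase, S. Sugimoto, A. Takatsu, and T. Sagawa, arXiv:2606.14186.
3. Lee and Kim (2026), as described in the Note added of Ref. [2].
4. A. Naji and F. L. H. Brown, arXiv:0712.2679; A. B. Duncan, C. M. Elliott, G. A. Pavliotis, and A. M. Stuart, arXiv:1311.1007.
5. J. Birrell, S. Hottovy, G. Volpe, and J. Wehr, Ann. Henri Poincaré **18**, 707 (2017); J. Birrell and J. Wehr, Stoch. Process. Appl. **128**, 2367 (2018).
6. A. Celani, S. Bo, R. Eichhorn, and E. Aurell, Phys. Rev. Lett. **109**, 260603 (2012); J. Birrell, arXiv:1709.06981; S. Awasthi, H. Park, and J. S. Lee, arXiv:2503.22367.
7. R. Pan *et al.*, arXiv:1805.09080.
8. B. B. Machta, Phys. Rev. Lett. **115**, 260603 (2015); S. J. Large, R. Chetrite, and D. A. Sivak, arXiv:1802.02670; T. McKeever, H. J. D. Miller, and A. Nazir, arXiv:2605.04681.
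9. H. Föllmer, Séminaire de Probabilités XV (1981); F. Russo and P. Vallois, Séminaire de Probabilités XL (2007).
10. C. Kwon, J. D. Noh, and H. Park, arXiv:1303.6742.
11. J. Nulton *et al.*, J. Chem. Phys. **83**, 334 (1985); G. E. Crooks, Phys. Rev. Lett. **99**, 100602 (2007); M. Scandi *et al.*, Phys. Rev. Research **2**, 023377 (2020).
12. K. Kawaguchi and Y. Nakayama, Phys. Rev. E **88**, 022147 (2013).
13. A. E. Allahverdyan, D. Janzing, and G. Mahler, arXiv:0907.3320; H.-M. Chun and J. D. Noh, arXiv:1502.07069.
14. D. W. Stroock and S. R. S. Varadhan, *Multidimensional Diffusion Processes* (Springer, 1979).
15. G. A. Pavliotis and A. M. Stuart, *Multiscale Methods* (Springer, 2008).

---

# Supplemental Material

## A. Mathematical remarks

Norms refer to $g_0$, and $\|\cdot\|_k$ is the $C^k(M)$ norm. For a polynomial in $u$, it is the norm of the coefficients. The constants $c,C>0$ may change from line to line. They may depend on the protocol and on $s,k,p$, but not on $m$.

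The existence of one-sided limits gives the following *partition property*. For any $\eta>0$ and $k$, the time axis splits into finitely many intervals on each of which the protocol oscillates by less than $\eta$ in $C^k$.

We use standard facts about uniformly elliptic operators on a closed manifold whose coefficients are measurable in $t$ and bounded in every $C^k$. Their parabolic equations propagate all Sobolev norms and obey the maximum principle. Hence the law $\mu_t$ of $x_t$ has a density with respect to $\mathrm{vol}_{g_0}$ that is bounded in every $C^k$ and bounded away from zero. We also use that stochastic equations with bounded coefficients, measurable in $t$ and Lipschitz in space, have well-posed martingale problems [14].

For a one-form $\alpha_t$ and $X=\gamma^{-1}\alpha$, the integral along the overdamped process means

$$
\int\alpha\circ dx=\int(\operatorname{div}_{g_t}X+F\cdot X)\,dt+\sqrt2\int X\cdot dB. \tag{S1}
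$$

For smooth protocols this is the usual Stratonovich integral.

Finally, we check that Itô paths have a quadratic variation in our sense. By localization, we may assume bounded coefficients. Itô's formula and stochastic Fubini show that $h^{-1}\int_0^{t_0}(\lambda_{t+h}-\lambda_t)^{\otimes2}dt$ differs from the usual bracket by $O(h^{1/2})$ in $L^4$. Borel–Cantelli gives almost sure convergence along $h=1/j$, for $t_0=\tau$ and all rational $t_0$. Between consecutive values of $1/j$, the increments change by $O(j^{-2/3})=o(h^{1/2})$, because the path is $1/3$-Hölder. The convergence therefore holds for all $h\to0$.

An added path of bounded variation contributes only its squared jumps. The cross term is bounded by its total variation times the modulus of continuity of the Itô path, and so it vanishes.

## B. Relaxation at fixed position

**Lemma 1.** *(a) Let $\Pi'_t$ be measurable, symmetric, bounded, and uniformly positive. Solutions of $m\dot u=-\gamma\Pi'u$ satisfy $|u_{t+mr}|\le Ce^{-cr}|u_t|$.*

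*(b) Let $\mathcal B_t(x)$ be bounded in every $C^k$, and let the backward propagator of $m\dot Y=\mathcal BY$ satisfy $|\Psi(t,t+mr)|\le Ce^{-cr}$. Suppose $m\dot Y=\mathcal B(Y-Y^*)$ and $Y_\tau=Y^*_\tau$, with $Y^*$ constant after $\tau$. Then*

$$
Y_t-Y_t^*=\int_0^\infty\Psi(t,t+mr)\,\mathcal B_{t+mr}(Y^*_{t+mr}-Y^*_t)\,dr, \tag{S2}
$$

$$
\|Y_t-Y^*_t\|_k\le C\int_0^\infty e^{-cr}\|Y^*_{t+mr}-Y^*_t\|_k\,dr. \tag{S3}
$$

*The bound also holds pointwise in $x$, and there is an analogous statement forward in time.*

*Proof.* (a) On an interval of the partition, freeze $\gamma$ at a value $\gamma_*$. Then

$$
m\,\partial_t(u^T\gamma_*^{-1}u)=-2u^T\Pi'u+O(\eta)|u|^2\le-c|u|^2
$$

for small $\eta$. Each of the finitely many intervals costs only a constant factor.

(b) Equation (S2) is Duhamel's formula combined with $\int_0^\infty\Psi\mathcal B\,dr=1$. Differentiating the equation for $\Psi$ in $x$ and applying Duhamel's formula inductively shows that its derivatives also decay exponentially. This gives Eq. (S3). ∎

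The linear equations below have propagators built from transposes and tensor products of the one in (a), so (b) applies to them. If $Y^*$ is bounded and right-continuous, the right side of Eq. (S3) tends to zero boundedly at every $t$.

**Lemma 2.** *The solution $P$ of Eq. (10) exists on $[0,\tau]$, is uniformly positive definite, and is bounded in every $C^k$. Equations (S2) and (S3) hold with $Y=P$, $Y^*=\Pi$, and*

$$
\mathcal BY=Y\gamma\hat\Pi+\hat\Pi\gamma Y,\qquad \hat\Pi=(1-s)\Pi+sP .
$$

*Proof.* Equation (10) can be written as

$$
-m\dot P=2(1-s)\Pi\gamma\Pi-(1-2s)(P\gamma\Pi+\Pi\gamma P)-2sP\gamma P .
$$

Evaluate this on an eigenvector for an extreme eigenvalue of $P$. Backward in time, the smallest eigenvalue increases whenever it is near zero. For $s>0$, the largest eigenvalue decreases whenever it is large. For $s=0$, the equation is linear and Lemma 1(a) gives the upper bound. Thus $c\le P\le C$.

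With $\tilde\Pi=\Pi+2sE$, the same equation reads

$$
m\dot P-P\gamma\tilde\Pi-\tilde\Pi\gamma P=-2sP\gamma P-2(1-s)\Pi\gamma\Pi. \tag{S4}
$$

Hence $u^TPu$ decays at rate at least $c/m$ along $m\dot u=-\gamma\tilde\Pi u$. A spatial derivative $Y$ of $P$ of order $k$ satisfies $m\dot Y=Y\gamma\tilde\Pi+\tilde\Pi\gamma Y$, plus terms involving only the protocol and lower derivatives of $P$. Induction on $k$ gives the $C^k$ bounds.

Finally, Eq. (10) is $m\dot P=\mathcal B(P-\Pi)$, and $\hat\Pi$ satisfies the hypothesis of Lemma 1(a). ∎

We also need the lagged covariance $\bar g$, defined by

$$
m\,\partial_t\bar g=2\gamma-\gamma\Pi\bar g-\bar g\Pi\gamma,\qquad \bar g_0=g_0 .
$$

By the forward version of Lemma 1, $\bar g_t\to g_t$ boundedly in $C^k$ at every continuity time of $g$.

## C. Overdamped limit

### C.1 Moments

Let $\tau_*$ be the first time at which $|u|\ge m^{-1/8}$. The state and all martingales are frozen afterwards. Then $Z=\exp(-sN-s^2[N]/2)$ is a probability density. By Girsanov's theorem, under the *tilted measure* $Z\,d\mathbb P$ we have

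$$
dB=d\tilde B-\sqrt2\,s\,\epsilon^{-1}\gamma Eu\,dt, \tag{S5}
$$

where $\tilde B$ is a martingale. The friction term in Eq. (2) becomes $-\gamma\tilde\Pi u/m$. The case $s=0$ is the original dynamics.

Put $V=1+K_P$. Before $\tau_*$,

$$
\epsilon|\mathcal TV|\le C\epsilon(1+|u|^3)=o(1)V .
$$

By Eq. (S4), the drift of $V^j$ is therefore at most $(C-cV^j)/m$ for every integer $j\ge1$. It follows that

$$
\langle V_t^j\,1_{t<\tau_*}\rangle\le C,\qquad \langle V^j_{\tau\wedge\tau_*}\rangle\le C/m .
$$

The second bound gives $\Pr(\tau_*\le\tau)\le Cm^{j/4-1}$. Thus, under either measure, stopping is less probable than any power of $m$, and all moments of $u_t$ are bounded uniformly in $t$ and $m$.

The additive functionals below have moments bounded by powers of $1/m$. The event $\tau_*\le\tau$ therefore changes their estimates by less than any power of $m$, and we omit it from the notation.

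If $g$ is Lipschitz in time, take $V=1+K$ instead. Since $\mathcal TK=F\cdot\Pi u$ and $|\partial_tK|\le CK$, the drift bound for the original dynamics holds without stopping.

### C.2 Averaging over the momentum

We use the corrector method [15]. Our correctors solve backward evolution equations, so the protocol is never differentiated in time.

**Lemma 3.** *Let $Y_t$ be an odd polynomial in $u$ of degree at most three, and let $S_t$ be a symmetric tensor. Suppose both are measurable in $t$ and bounded in $C^1$. Under the original measure, for $2\le p<\infty$,*

$$
\Big\|\sup_t\Big|\frac1\epsilon\int_0^tY\,dt'\Big|\Big\|_{L^p}\le C\Big(\int_0^\tau\|Y_t\|_1^2dt\Big)^{1/2}+Cm^{1/8}\sup_t\|Y_t\|_0, \tag{S6}
$$

$$
\Big\|\sup_t\Big|\int_0^t\big[u^TSu-\operatorname{tr}(S\bar g)\big]dt'\Big|\Big\|_{L^p}\le C\epsilon\sup_t\|S_t\|_1. \tag{S7}
$$

*Proof.* Solve $(m\partial_t+\mathcal O)\chi=-Y$ with $\chi_\tau=0$. This is a triangular system for the cubic and linear coefficients of $\chi$. Its diagonal blocks are stable by Lemma 1(a). Setting $Y=0$ after $\tau$, we get

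$$
\|\chi_t\|_k\le C\int_0^\infty e^{-cr}\|Y_{t+mr}\|_k\,dr,\qquad k=0,1 .
$$

Itô's formula reads

$$
\epsilon^{-1}Y\,dt=-\epsilon\,d\chi+\mathcal T\chi\,dt+\sqrt2\,\partial_u\chi\cdot dB .
$$

The first term is controlled by $\epsilon|u|^3\le m^{1/8}$. The other two are controlled by the moment bounds, the Burkholder–Davis–Gundy inequality, and Young's convolution inequality. This proves Eq. (S6).

Next solve $m\dot\Theta=\Theta\gamma\Pi+\Pi\gamma\Theta-S$ with $\Theta_\tau=0$, so that $\|\Theta_t\|_1\le C\sup\|S\|_1$. The function $\chi=u^T\Theta u-\operatorname{tr}(\Theta\bar g)$ satisfies

$$
(m\partial_t+\mathcal O)\chi=-u^TSu+\operatorname{tr}(S\bar g).
$$

Itô's formula for $m\chi$ gives Eq. (S7). ∎

Since $\|\mathcal T\mathcal R\|_1\le C\|E\|_2$, Eqs. (S3) and (S6) show that the remainder in Eq. (12) satisfies

$$
r_m\to0\quad\text{in every }L^p. \tag{S8}
$$

We can also use the last corrector with $S=0$ and $\Theta_\tau=\Pi_\tau$. Then $\|\Theta_t\|_1\le Ce^{-c(\tau-t)/m}$ and $\langle\chi_0\rangle=0$, so $\langle\chi_\tau\rangle=\epsilon^{-1}\int\langle\mathcal T\chi\rangle dt=O(\epsilon)$. Since $\bar g_\tau\to g_\tau$,

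$$
\langle K_\tau\rangle\to d/2=\langle K_0\rangle. \tag{S9}
$$

### C.3 Convergence of trajectories

**Lemma 4.** *The pair $(x^m,W^{\rm od}[x^m])$ converges in law to $(x,W^{\rm od}[x])$, and its second component is bounded in every $L^p$. If the densities $Z$ are uniformly integrable as $m\to0$, then $x^m$ has the same limit under the tilted measure.*

*Proof.* Let $\alpha_t$ be a one-form with the regularity of a protocol, and put $X=\gamma^{-1}\alpha$. Solve $m\dot X'=\Pi\gamma(X'-X)$ with $X'_\tau=X_\tau$. Itô's formula gives

$$
\alpha\cdot dx^m=-\epsilon\,d(u\cdot X')+\mathcal T(u\cdot X')\,dt+\sqrt2\,X'\cdot dB .
$$

By Eq. (S3), we may replace $X'$ by $X$ in the last two terms. With $\nabla$ the connection of $g_t$,

$$
\mathcal T(u\cdot X)=\Pi^{\mu\nu}u_\nu u_\rho\nabla_\mu X^\rho+F\cdot X .
$$

Equation (S7) replaces $uu^T$ by $\bar g$, which tends to $g$ at almost every time. Thus Eq. (S1) holds along $x^m$, up to an error that vanishes uniformly in time in every $L^p$.

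Apply this to $\alpha=f-\nabla U$ and to the differentials of the coordinates of a fixed embedding of $M$. The resulting drifts and covariances are bounded and smooth in $x$. The processes are therefore tight, and every limit solves the well-posed martingale problem for $x$ and its line integral.

Under the tilted measure, Eq. (S5) adds the term $-2s\epsilon^{-1}\int X\cdot\gamma Eu\,dt$. By Eq. (S6), it tends to zero in probability under the original measure. Uniform integrability of $Z$ transfers this, and the vanishing of the other errors, to the tilted measure. The limiting martingale problem is therefore unchanged. ∎

## D. Proof of Theorem 1

Take $s=0$. Equations (12) and (S8) and Lemma 4 give

$$
\langle W_m\rangle-\langle W^{\rm od}[x]\rangle=\int_0^\tau\langle a_t(x^m_t)\rangle\,dt+o(1),\qquad a\asymp|E|^2/m. \tag{S10}
$$

### D.1 Size of the lag

Let $e_m=m^{-1}\int_0^\tau\|E_t\|^2_{L^2(M)}dt$. We claim that

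$$
e_m\asymp v(m). \tag{S11}
$$

Increments of $\Pi$ and of $g$ are comparable pointwise. The function $\omega$ is subadditive, so $\omega(mr)\le(1+r)\sqrt{m\,v(m)}$. The pointwise form of Eq. (S3) and Minkowski's inequality then give $e_m\le Cv(m)$.

Conversely,

$$
\Pi_{t+h}-\Pi_t=\int_t^{t+h}\dot P\,dt'-E_{t+h}+E_t,\qquad |\dot P|\le C|E|/m .
$$

Hence $\omega(h)^2\le Cm\,e_m$ for $h\le m$, which proves the claim.

### D.2 Distribution of the position

The rate $a$ can diverge and concentrate in space, so weak convergence of $x^m$ is not enough. We show that there are a fixed $k$ and probability measures $\mu'_t$, with densities between two positive constants independent of $m$ and $t$, such that

$$
\Big|\langle\varphi(x^m_t)\rangle-\int\varphi\,d\mu'_t\Big|\le C\epsilon\|\varphi\|_k \tag{S12}
$$

for all smooth $\varphi$.

Solve $m\dot R=\Pi\gamma(R-\gamma^{-1})$ with $R_\tau=\gamma_\tau^{-1}$, and define

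$$
\bar L\psi=\Pi^{\mu\nu}\bar g_{\nu\rho}\nabla_\mu(R\nabla\psi)^\rho+F\cdot R\nabla\psi .
$$

Fix a small $\eta>0$. By Eq. (S3) and the partition property, the coefficients of $\bar L$ are within $\eta$ of those of $L$ in $C^2$, except on a set of times of measure at most $C_\eta m$. Let $L'=L$ on that set and $L'=\bar L$ elsewhere. Then $L'$ is uniformly elliptic, with coefficients bounded in every $C^k$.

Let $\mu'_t$ evolve from $\mu_0$ under $L'$. The difference between the densities of $\mu'_t$ and $\mu_t$ solves a parabolic equation with zero initial data and a source of size $C\eta$. By the maximum principle it is at most $C\eta$, with $C$ independent of $\eta$. A sufficiently small fixed $\eta$ gives the required density bounds.

Now solve $\partial_t\psi+L'\psi=0$ on $[0,t_0]$ with $\psi_{t_0}=\varphi$. Sobolev estimates give $\|\psi\|_3+\|\partial_t\psi\|_1\le C\|\varphi\|_k$ for $k=d+4$. By the equation for $R$, the terms of order $1/\epsilon$ cancel in the drift of $\psi+\epsilon\,u\cdot R\nabla\psi$. This drift is

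$$
\partial_t\psi+\mathcal T(u\cdot R\nabla\psi)+\epsilon\,u\cdot R\nabla\partial_t\psi .
$$

After integration, Eq. (S7) replaces the middle term by $\bar L\psi$ with error $O(\epsilon\|\varphi\|_k)$. Replacing $\bar L$ by $L'$ costs $O(m\|\varphi\|_k)$. Taking expectations and using $\int\psi_0\,d\mu_0=\int\varphi\,d\mu'_{t_0}$ proves Eq. (S12).

### D.3 Conclusion

Apply Eq. (S12) with $\varphi=a_t$ and integrate over $t$. The main term is comparable to $e_m$. For an integer $j>k+d/2$, Sobolev embedding and interpolation give

$$
m\|a\|_k\le C\|E\|_k^2\le C\|E\|_{H^j}^2\le C\|E\|_{L^2}\|E\|_{2j}.
$$

The error is therefore at most

$$
C\sqrt{e_m}\,\Big(\int_0^\tau\|E_t\|_{2j}^2dt\Big)^{1/2}=o(1)\,(1+e_m).
$$

With Eqs. (S10) and (S11), this proves Eq. (5). The statement for heat follows from Eq. (S9) and the first law. The condition $v(m)\to0$ is equivalent to Eq. (6).

For an $H$-Hölder metric, Eq. (S3) gives $\|E\|_k\le Cm^H$. Then $N=O(m^{H-1/2})$, $A_m=O(m^{2H-1})$, and $r_m=O(m^H)$ in every $L^p$. Equation (12) gives the last assertion. ∎

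## E. Proof of Theorem 2

Fix $0<s<1$, and write $\delta_r(t)=\lambda_{t+mr}-\lambda_t$. The hypothesis on $\lambda$ and Eq. (S3) give

$$
\frac1m\int_0^\tau|\delta_r|^2dt\le Cr,\qquad \frac1m\int_0^\tau\|E_t\|_0^2\,dt\le C. \tag{S13}
$$

We first prove a deterministic statement. If continuous paths $y^m$ converge uniformly to $y$, then

$$
s(1-s)A_m[y^m]\to\Lambda_s[y]. \tag{S14}
$$

Fix $\eta>0$. Let $J$ be the finite set consisting of $0$, $\tau$, and the times at which $\lambda$ or $\gamma$ jumps by more than $\eta$. Let $J_\kappa$ be its $\kappa$-neighborhood in $[0,\tau]$, with $\kappa$ chosen so that no boundary point is an atom of $d[\lambda]$.

### E.1 Away from large jumps

There is a $\theta>0$ such that $\lambda$ and $\gamma$ oscillate by at most $2\eta$ on $[t,t+2\theta]$ whenever $t\notin J_\kappa$. By Eq. (S3), $\|E\|_0\le C\eta$ on $[t,t+\theta]$ for small $m$.

Let $\mathcal B_0Y=Y\gamma_t\Pi_t+\Pi_t\gamma_tY$. On $[t,t+\theta]$ we have $\mathcal B-\mathcal B_0=O(\eta)$, and Duhamel's formula gives $\Psi(t,t+mr)-e^{-r\mathcal B_0}=O(\eta e^{-cr})$. Writing $\partial_i=\partial_{\lambda^i}$, Eq. (S2) becomes

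$$
E_t=\int_0^\infty\mathcal B_0e^{-r\mathcal B_0}\,\partial_i\Pi\;\delta_r^i\,dr
+O\Big(\eta\int_0^\infty e^{-cr}|\delta_r|\,dr\Big)+O(e^{-c\theta/m}).
$$

On symmetric tensors, $\mathcal B_0$ is positive and self-adjoint for the inner product $(Y,Y')=\operatorname{tr}(gYgY')$. Also, $m\,a=\frac12(E,\mathcal B_0E)\,[1+O(\eta)]$. Using Eq. (S13), we obtain

$$
\int_{t\notin J_\kappa}a\,dt=\iint dr\,dr'\int_{t\notin J_\kappa}k_{ij}\,\frac{\delta^i_r\delta^j_{r'}}{m}\,dt+O(\eta)+o(1),
$$

$$
k_{ij}=\tfrac12\big(\partial_i\Pi,\ \mathcal B_0^3e^{-(r+r')\mathcal B_0}\partial_j\Pi\big).
$$

The kernel is evaluated at $(t,y^m_t)$, and the constant in $O(\eta)$ does not depend on $\kappa$.

Self-adjointness makes $k_{ij}$ symmetric, so only the symmetric part of $\delta^i_r\delta^j_{r'}$ matters. For $r<r'$, that part is

$$
\tfrac12\big[\delta_r(t)^{\otimes2}+\delta_{r'}(t)^{\otimes2}-\delta_{r'-r}(t+mr)^{\otimes2}\big].
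$$

Multiplied by $dt/m$, it converges weakly to $\min(r,r')\,d[\lambda]$.

Outside $J_\kappa$, the kernel is within $[C\eta+o(1)]e^{-c(r+r')}$ of a function that is continuous in $t$ and independent of $m$. We may thus pass to the limit, using Eq. (S13) for dominated convergence in $r,r'$. For each eigenvalue $\beta>0$ of $\mathcal B_0$,

$$
\int_0^\infty\!\!\int_0^\infty\min(r,r')\,\beta^3e^{-\beta(r+r')}\,dr\,dr'=\frac12 .
$$

The friction cancels at this step. Since $(\partial_i\Pi,\partial_j\Pi)=2I_{ij}$,

$$
\int_{t\notin J_\kappa}a\,dt=\frac12\int_{t\notin J_\kappa}I_{ij}(y_t,\lambda_t)\,d[\lambda^i,\lambda^j]+O(\eta)+o(1).
$$

For a jump $z=\lambda_t-\lambda_{t-}$, Taylor expansion gives $\mathcal D_s=\frac12s(1-s)I_{ij}z^iz^j+O(|z|^3)$. Outside $J$, the cubic errors sum to $O(\eta)$. The last display, multiplied by $s(1-s)$, is therefore the part of $\Lambda_s[y]$ outside $J_\kappa$, up to $O(\eta)+o(1)$.

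### E.2 Near a large jump

Let $t_*\in J$, and consider the window $[t_*-mr_0,t_*]$, which is omitted if $t_*=0$. By Eq. (S3), $P_{t_*}\to\Pi_{t_*}$. In the time variable $(t-t_*)/m$, the coefficients converge to their left limits. Hence $P$ converges to the solution of Eq. (10) with constant coefficients $\Pi_{t_*-},\gamma_{t_*-}$ and terminal value $\Pi_{t_*}$.

For constant coefficients, $m\dot P=E\gamma\hat\Pi+\hat\Pi\gamma E$ implies

$$
\tfrac12\partial_t\ln\det\hat\Pi=s\operatorname{tr}(\gamma E)/m .
$$

Combining this with Eq. (11) gives

$$
\partial_t\mathcal D_s(\Pi,P)=s(1-s)\,a .
$$

By Lemma 1(a), $E$ decays exponentially backward in time. The limiting contribution of the window to $s(1-s)A_m$ is thus

$$
\mathcal D_s(\Pi_{t_*-},\Pi_{t_*})(y_{t_*})+O(e^{-cr_0}).
$$

For the rest of the neighborhood, let $\lambda'$ be $\lambda$ with the jump at $t_*$ removed. Its quadratic variation is that of $\lambda$ without this atom. Equation (S3) gives

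$$
\|E_t\|_0\le Ce^{-c(t_*-t)/m}1_{t<t_*}+C\int_0^\infty e^{-cr}|\lambda'_{t+mr}-\lambda'_t|\,dr .
$$

The limit superior of the remaining contribution is therefore at most

$$
Ce^{-cr_0}+C\int_{0<|t-t_*|\le\kappa}\operatorname{tr}d[\lambda].
$$

Taking $m\to0$, $r_0\to\infty$, $\kappa\to0$, and $\eta\to0$, in this order, proves Eq. (S14).

### E.3 Law of the excess work

Put $\Xi_m=W_m-W^{\rm od}[x^m]$. Equations (12) and (S13) and the moment bounds show that $\Xi_m$ is bounded in every $L^p$. Consider any subsequence along which $(x^m,W^{\rm od}[x^m],\Xi_m)$ converges in law. By Lemma 4, the limit has the form $(x,W^{\rm od}[x],\Xi)$.

The tilted moment bounds give

$$
\langle Z\ln Z\rangle=\frac{s^2}{2}\langle Z[N]\rangle\le\frac Cm\int_0^\tau\|E_t\|_0^2dt\le C,
$$

so the densities $Z$ are uniformly integrable. By Eq. (12),

$$
e^{-s(\Xi_m-r_m)}=Z\,e^{-s(1-s)A_m[x^m]}\le Z .
$$

Multiply the equality by a bounded continuous functional $\Phi(x^m)$ and average. On the left, use Eq. (S8) and uniform integrability. On the right, use Lemma 4 under the tilted measure together with Eq. (S14). The result is

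$$
\langle\Phi(x)e^{-s\Xi}\rangle=\langle\Phi(x)e^{-\Lambda_s[x]}\rangle,
$$

which is Eq. (9). A Laplace transform on an open interval determines a law, so the limit does not depend on the subsequence. The $L^p$ bounds give convergence of all moments.

It remains to identify this law with Eq. (8). The Gaussian part has transform $e^{-s(1-s)A}$, and each jump term has transform

$$
\int\mathcal M_{t-}^{1-s}\mathcal M_t^s\,du=e^{-\mathcal D_s}.
$$

The means and variances of the jump terms are $O(|\lambda_t-\lambda_{t-}|^2)$, so their sum converges almost surely. Each partial sum $\xi$ satisfies $\langle e^{-\xi}\rangle=1$, which makes $e^{-s\xi}$ uniformly integrable for $0<s<1$. The transform of the full sum is therefore the product of the individual transforms, as in Eq. (9). ∎

## F. A geometry coupled to a second bath

We prove Eq. (13). No stopping is needed in Example 2. The term $-\Gamma|\nabla_\lambda K|^2$ in the drift of $K$ is nonpositive, and the other contributions of $\lambda$ to the drift of $(1+K)^j$ are $O((1+K)^j)$. The argument of Sec. C.1 therefore bounds all moments of $u$ uniformly.

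Let $Y=K+\ell$, which equals $-\ln\mathcal M$ up to a term independent of $\lambda$. The Stratonovich chain rule gives $W_m-W^{\rm od}[x^m]=\int\nabla_\lambda Y\circ d\lambda$. Its drift is the polynomial

$$
q=\nabla_\lambda Y\cdot(b-\Gamma\nabla_\lambda U)-\Gamma|\nabla_\lambda Y|^2+\Gamma\vartheta\,\nabla_\lambda^2Y .
$$

The Maxwell average of $\nabla_\lambda Y$ is zero. Those of $|\nabla_\lambda Y|^2$ and $\nabla_\lambda^2Y$ both equal $\operatorname{tr}I$, by the two standard expressions for the Fisher information. Hence $q$ has Maxwell average $\bar q=\Gamma(\vartheta-1)\operatorname{tr}I$.

The operator $\mathcal O$ is invertible on polynomials of bounded degree with zero Maxwell average. Thus $\mathcal O\chi=q-\bar q$ has a polynomial solution that is smooth in $(x,\lambda)$. Itô's formula for $m\chi$ gives $\int_0^\tau\langle q-\bar q\rangle dt=O(\epsilon)$, which is Eq. (13). ∎

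## G. A sphere with a diffusing radius

An exactly solvable case gives an independent check of the coefficient in Eq. (7). Take a $d$-sphere with $g_t=e^{2\lambda_t}g_0$, $\gamma_t=\zeta g_t$, $\phi=f=0$, and imposed noise $\lambda_t=\sigma w_t$.

At fixed $u$, the kinetic energy is proportional to $e^{-2\lambda}$. Itô's formula gives $\delta W_m=-2\sigma K\,dw+2\sigma^2K\,dt$. Averaging over both noises, we obtain

$$
\partial_t\langle K\rangle=2\sigma^2\langle K\rangle+\frac{\zeta}{m}\big(d-2\langle K\rangle\big).
$$

For $m\sigma^2<\zeta$, the stationary power is exactly

$$
\langle\dot W_m\rangle=\frac{d\,\sigma^2}{1-m\sigma^2/\zeta}.
$$

The overdamped work is $-d\cdot\lambda_\tau$, which has mean zero. Equation (7), with $I=2d$, gives an excess power $d\,\sigma^2$, in agreement with the limit $m\to0$ of the exact result.
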